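\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\set}[1]{\left\{#1\right\}}

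\begin{document}

\begin{frontmatter}

\title{On the structure of self-similar sets with the weak separation condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be an iterated function system of similitudes in $\R^d$. If $\Phi$ is of finite type, then it satisfies the weak separation condition. The converse is known when the attractor is an interval. We prove the converse with no assumption on the attractor or on the translations, under an arithmetic condition on the linear parts alone. It holds whenever the linear parts have a common transcendental factor, and hence for all but countably many $\tau$ in every family $\{\tau A_ix+t_i\}$, with arbitrary rotations and unequal ratios. It also holds for every homogeneous system in which no eigenvalue of the linear part has a Galois conjugate on the unit circle. For such systems on the line, the spectrum is positive if and only if the system is of finite type.
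\end{abstract}

\begin{keyword}
Self-similar sets with overlaps\sep weak separation condition\sep finite type condition\sep exact overlaps\sep spectrum
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{s:introduction}

This paper compares two conditions that control the overlaps of a self-similar set. Let $\Omega$ be a finite alphabet, and let $\Phi=\set{f_i}_{i\in\Omega}$ be an iterated function system (IFS) on $\R^d$ of the form
\[
f_i(x)=M_ix+t_i,\qquad M_i=r_iO_i,
\]
where $0<r_i<1$ and $O_i$ is orthogonal. Its attractor is the non-empty compact set $E$ with $E=\bigcup_if_i(E)$ (cf.~\cite{Hut-81}).

Our starting point is the $\lambda$-Cantor set, generated by $\set{x/3,(x+\lambda)/3,(x+2)/3}$. Dajani, Kong and Yao \cite{DKY-19} proved that its spectrum is positive exactly when $\lambda$ is rational. Positivity of the spectrum is the weak separation condition, whereas they obtain the computability of the spectrum from the finite type condition. In their family the two conditions hold for the same parameters, and they asked what can be said for other contraction ratios. We are interested in the general problem behind this: is weak separation always explained by a finite combinatorial structure?

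Let $\Omega^*$ be the set of finite words, including the empty word $\epsilon$. For $\bi=i_1\ldots i_n$ put $f_\bi=f_{i_1}\circ\cdots\circ f_{i_n}$, and define $M_\bi$, $r_\bi$, $O_\bi$ as the corresponding products. For a similitude $g$ we write $Dg$ for its linear part and $r(g)$ for its ratio. The group of similitudes carries its usual topology. Put $r_*=\min_ir_i$ and, following Bandt and Graf \cite{BG-92}, consider the sets
\[
\cE:=\set{f_\bi^{-1}f_\bj:\bi,\bj\in\Omega^*},\qquad
\cE_0:=\set{g\in\cE:r_*\le r(g)\le r_*^{-1}}.
\]

\begin{definition}
$\Phi$ satisfies the \emph{weak separation condition} if the identity is an isolated point of $\cE$.
\end{definition}

The condition is due to Lau and Ngai \cite{LN-99}. The form above is Zerner's \cite{Zer-96}, and it agrees with the original one when $E$ does not lie in a hyperplane.

\begin{definition}\label{def:ft}
$\Phi$ is of \emph{finite type} if there is a non-empty bounded open set $U$ such that $f_i(U)\subseteq U$ for all $i\in\Omega$ and
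\[
\cN(U):=\set{g\in\cE_0:g(U)\cap U\ne\emptyset}\quad\text{is finite.}
\]
\end{definition}

This notion was introduced by Ngai and Wang \cite{NW-01}. It was extended to incommensurable ratios, under the name generalized finite type, by Jin and Yau \cite{JY-05} and by Lau and Ngai \cite{LN-07}. For the formulation by a finite set of maps see \cite{DLN-13,HHR-21}. Its value is that the overlaps are described by a finite graph, from which one can compute, for instance, the dimension of $E$.

Finite type implies weak separation \cite{Ngu-02,LN-07}. Feng \cite{Fen-16} proved the converse for homogeneous systems whose attractor is an interval. Together with a theorem of Akiyama and Komornik \cite{AK-13}, this settled a problem of Erd\H os, Jo\'o and Komornik on spectra. Hare, Hare and Rutar \cite{HHR-21} removed the homogeneity. Both papers ask whether the attractor has to be an interval. In both, $U$ is itself an interval, and this cannot be achieved in general (see Remark \ref{rem:convex}). The question therefore concerns Definition \ref{def:ft} with a general open set.

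Our first result identifies what has to be added to weak separation. Let
\[
\cZ:=\set{g\in\cE_0:f_\ba^{-1}gf_\bb=\id\text{ for some }\ba,\bb\in\Omega^*}.
\]
Thus a map $f_\bi^{-1}f_\bj\in\cE_0$ belongs to $\cZ$ when $\bi$ and $\bj$ can be continued to words with $f_{\bi\ba}=f_{\bj\bb}$. We say that $\Phi$ is \emph{anchored} if there is a finite set $\Pi\subset\R^d$ such that
\[
g(\Pi)\cap\Pi\ne\emptyset\quad\text{for all }g\in\cZ.
\]

\begin{main}\label{th:1}
The following statements are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $\Phi$ is of finite type.
\item $\Phi$ satisfies the weak separation condition and $\cZ$ is finite.
\item $\Phi$ satisfies the weak separation condition and is anchored.
\end{enumerate}
\end{main}

The substance is the implication (iii) $\Rightarrow$ (ii), since being anchored leaves the ratios and the rotations of the maps in $\cZ$ unrestricted. Its use is that anchors can be found by algebra alone. This leads to our main result.

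\begin{main}\label{th:2}
Suppose that $M_i=\tau^{n_i}A_i$ for all $i\in\Omega$, where the $n_i$ are positive integers and $\tau\in\R$ is transcendental over the field generated by the entries of the matrices $A_i$. Then, for any translations $t_i$, the IFS $\Phi$ satisfies the weak separation condition if and only if it is of finite type.
\end{main}

In particular, fix any similarity matrices $A_i$. Then for all but countably many admissible $\tau$ the two conditions are equivalent for $\set{\tau A_ix+t_i}$, simultaneously for all translations. Taking $\tau=r_1$, we also see that for fixed orthogonal parts the equivalence holds for Lebesgue almost every vector of ratios and all translations. Note that exact overlaps do occur for such ratios. For example, for every $\rho$ and $m\ge1$ the maps
\[
f_0(x)=\rho x,\qquad f_1(x)=\rho(x+1-\rho^m),\qquad f_2(x)=\rho x+1-\rho
\]
satisfy $f_{02^m}=f_{10^m}$.

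Many of the classical examples have algebraic ratios. Call a complex number \emph{exceptional} if it is algebraic and has a Galois conjugate of modulus one. Rational numbers in $(0,1)$ and reciprocals of Pisot numbers are not exceptional. More generally, an exceptional number is always conjugate to its own reciprocal.

\begin{main}\label{th:3}
Let $M$ be a contracting similarity matrix with no exceptional eigenvalue, and let $\cF$ be a finite group of orthogonal matrices with $M\cF M^{-1}=\cF$. Suppose that $M_i\in M^{n_i}\cF$ for all $i\in\Omega$, where the $n_i$ are positive integers. Then, for any translations $t_i$, the IFS $\Phi$ satisfies the weak separation condition if and only if it is of finite type.
\end{main}

On the line this covers all systems with ratios $\pm\rho^{n_i}$, where $\rho$ is not exceptional. The arithmetic input to Theorem \ref{th:3} is a known lemma of Mercat \cite{Mer-13}.

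Finally we return to the spectrum. For a finite set $\Omega\subset\R$ with at least two elements and $\rho\in(0,1)$, the \emph{spectrum} of $\Phi=\set{\rho(x+i)}_{i\in\Omega}$ is
\[
l(\Phi):=\inf\set{\Big|\sum_{k=0}^{n-1}c_k\rho^{-k}\Big|\ne0:\ c_k\in\Omega-\Omega,\ n\ge1}.
\]
For $\rho=1/3$ and $\Omega=\set{0,\lambda,2}$ this is the quantity studied in \cite{DKY-19}.

\begin{main}\label{th:4}
Let $\Phi=\set{\rho(x+i)}_{i\in\Omega}$, where $\rho$ is not exceptional, and let $s=\dim_HE$.
\begin{enumerate}[{\rm(i)}]
\item $l(\Phi)>0$ if and only if $\Phi$ is of finite type. In this case $\rho^{-s}$ is an algebraic integer.
\item Suppose $s<1$. Then either $\Phi$ is of finite type and $0<\mathcal H^s(E)<\infty$, or else $\mathcal H^s(E)=0$ and $E$ has Assouad dimension one.
\end{enumerate}
\end{main}

We do not settle the equivalence for every IFS. Exceptional ratios remain open, and so do systems such as those with two multiplicatively independent rational ratios.

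The paper is organized as follows. Section \ref{s:criterion} contains the proof of Theorem \ref{th:1}. In Section \ref{s:transcendental} we construct anchors and deduce Theorem \ref{th:2}. Algebraic ratios are treated in Section \ref{s:algebraic}, where we prove Theorem \ref{th:3}. In Section \ref{s:final} we prove Theorem \ref{th:4} and list some questions.

\section{When $\Phi$ is of finite type}\label{s:criterion}

We begin with two consequences of weak separation. The open set in (ii) is built by the maximality argument of Schief \cite{Sch-94}, which Feng and Lau \cite{FL-09} adapted to the weak separation condition.

\begin{lemma}\label{lem:wsc}
Suppose $\Phi$ satisfies the weak separation condition.
\begin{enumerate}[{\rm(i)}]
\item Every element of $\cZ$ is an isolated point of $\cE$.
\item There is a non-empty bounded open set $U$ such that $f_i(U)\subseteq U$ for all $i$ and $\cN(U)\subseteq\cZ$.
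\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f_\ba^{-1}gf_\bb=\id$. The map $h\mapsto f_\ba^{-1}hf_\bb$ is a homeomorphism of the group of similitudes. It sends $\cE$ into $\cE$ and $g$ to the identity. Hence $g$ is isolated in $\cE$.

(ii) Let $B_\delta$ be the open $\delta$-neighbourhood of $E$. For $\bw\in\Omega^*$ consider the set of maps
\[
\cI(\bw):=\set{f_\bv:\ r_*r_\bw\le r_\bv\le r_\bw,\ f_\bv(E)\cap f_\bw(B_1)\ne\emptyset}.
\]
The maps $f_\bw^{-1}f_\bv$ with $f_\bv\in\cI(\bw)$ lie in a compact set of similitudes that does not depend on $\bw$. If $h\ne h'$ are two of them, then $h^{-1}h'\in\cE\setminus\set{\id}$, so $h^{-1}h'$ lies outside a fixed neighbourhood of the identity. Therefore $\#\cI(\bw)$ is bounded. Choose $\bw_0$ for which it is maximal. Since $f_\bu\circ\cI(\bw_0)\subseteq\cI(\bu\bw_0)$, maximality gives
\begin{equation}\label{eq:max}
\cI(\bu\bw_0)=f_\bu\circ\cI(\bw_0)\quad\text{for all }\bu\in\Omega^*.
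\end{equation}
Put $U:=\bigcup_{\bu\in\Omega^*}f_{\bu\bw_0}(B_{1/2})$. This set is non-empty, bounded and open, and $f_i(U)\subseteq U$ for all $i$.

Let $f_\bi^{-1}f_\bj\in\cN(U)$. Then there are words $\ba,\bb$ such that
\[
f_{\bi\ba\bw_0}(B_{1/2})\cap f_{\bj\bb\bw_0}(B_{1/2})\ne\emptyset.
\]
By symmetry we may assume $r_{\bj\bb}\le r_{\bi\ba}$. Write $\bw=\bi\ba\bw_0$. Then $f_{\bj\bb\bw_0}(E)$ meets $f_\bw(B_1)$. Let $\bv$ be the shortest prefix of $\bj\bb\bw_0$ with $r_\bv\le r_\bw$. We have $f_\bv\in\cI(\bw)$, so (\ref{eq:max}) gives $f_\bv=f_{\bi\ba\bv'}$ for some word $\bv'$. Writing $\bj\bb\bw_0=\bv\bv''$, we obtain $f_{\bj\bb\bw_0}=f_{\bi\ba\bv'\bv''}$. Hence $f_\bi^{-1}f_\bj\in\cZ$.
\end{proof}

Next we make $\cZ$ into a directed graph. For $g\in\cZ$ and $i\in\Omega$, draw an edge labelled $(i,\epsilon)$ from $g$ to $f_i^{-1}g$, and an edge labelled $(\epsilon,i)$ from $g$ to $gf_i$, whenever the endpoint belongs to $\cZ$. If the labels of a path from $g$ to $g'$ concatenate to $(\ba,\bb)$, then $g'=f_\ba^{-1}gf_\bb$. A path is \emph{simple} if its vertices are distinct.

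\begin{lemma}\label{lem:paths}
If $\cZ$ is infinite, then it contains arbitrarily long simple paths.
\end{lemma}

\begin{proof}
Let $g\in\cZ$ and $f_\ba^{-1}gf_\bb=\id$ with $(\ba,\bb)\ne(\epsilon,\epsilon)$. Then $r(g)=r_\ba/r_\bb$. If $r(g)\ge1$, then $\bb$ has a first letter $b_1$, and $gf_{b_1}\in\cZ$. If $r(g)<1$, then $\ba$ has a first letter $a_1$, and $f_{a_1}^{-1}g\in\cZ$. By induction on $|\ba|+|\bb|$, every vertex has a path to the identity. Each vertex has at most $2\#\Omega$ incoming edges. So if $\cZ$ is infinite, the shortest paths to the identity have unbounded length, and they are simple.
\end{proof}

To bound the length of simple paths we shall repeat their loops. The following standard fact shows that doing so returns arbitrarily close to the starting point.

\begin{lemma}\label{lem:group}
Let $G$ be a compact group, and let $H$ be a closed submonoid of $\R_{>0}\times G$. Suppose that the first coordinates of the elements of $H$ are either all equal to $1$, or include values both larger and smaller than $1$. Then $H$ is a group.
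\end{lemma}

\begin{proof}
Since $G$ is compact, the logarithms of the first coordinates form a closed submonoid $S$ of $\R$. Suppose $x,y\in S$ have opposite signs. If $x/y$ is rational, then $mx+ny=0$ for some positive integers $m,n$, so $-x\in S$. If $x/y$ is irrational, then the numbers $mx+ny$ with $m,n\ge0$ are dense, so $S=\R$. Thus $S$ is a group.

Given $h\in H$, choose $h'\in H$ such that $hh'\in\set1\times G$. In a compact group the inverse of an element is a limit of its positive powers. So $(hh')^{-1}\in H$, and $h^{-1}=h'(hh')^{-1}\in H$.
\end{proof}

By a \emph{partial similitude} we mean the restriction $\phi:P'\to P$ of a similitude to a non-empty affine subspace $P'$ of $\R^d$, with $P=\phi(P')$. We allow $P'$ to be a single point. Put
\[
\Sigma_\phi:=\set{(\ba,\bb)\in\Omega^*\times\Omega^*:\ f_\ba(P)=P,\ f_\bb(P')=P',\ f_\ba^{-1}\phi f_\bb=\phi\text{ on }P'}.
\]
This is a monoid under concatenation.

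\begin{lemma}\label{lem:loops}
Suppose $\Phi$ satisfies the weak separation condition. For each partial similitude $\phi:P'\to P$ there is $c(\phi)<\infty$ such that
\[
\#\Big(\cZ\cap\set{f_\ba^{-1}gf_\bb:(\ba,\bb)\in\Sigma_\phi}\Big)\le c(\phi)
\]
for every $g\in\cZ$ with $g|_{P'}=\phi$.
\end{lemma}

\begin{proof}
All the maps $f_\ba^{-1}gf_\bb$ with $(\ba,\bb)\in\Sigma_\phi$ belong to $\cE$ and agree with $\phi$ on $P'$. In particular, each is determined by its linear part. Those which lie in $\cZ$ satisfy
\begin{equation}\label{eq:range}
r_*^2\le r_\bb/r_\ba\le r_*^{-2}.
\end{equation}

The Lie group $\R_{>0}\times O(d)\times O(d)$ acts on matrices from the right by $L\cdot(t,O,O')=tO^{-1}LO'$. The map $\chi(\ba,\bb):=(r_\bb/r_\ba,O_\ba,O_\bb)$ is a homomorphism from $\Sigma_\phi$ to this group, and
\[
D(f_\ba^{-1}gf_\bb)=Dg\cdot\chi(\ba,\bb).
\]
Let $H$ be the closure of $\chi(\Sigma_\phi)$. We distinguish three cases.

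Case (A). $\dim P\ge1$. Comparing ratios in $f_\ba^{-1}\phi f_\bb=\phi$ gives $r_\ba=r_\bb$ on $\Sigma_\phi$. By Lemma \ref{lem:group}, $H$ is a group.

In the other two cases $P=\set p$ and $P'=\set{p'}$. Then $\Sigma_\phi=\Sigma\times\Sigma'$, where $\Sigma=\set{\ba:f_\ba(p)=p}$ and $\Sigma'=\set{\bb:f_\bb(p')=p'}$.

Case (B). Both $\Sigma$ and $\Sigma'$ contain non-empty words. Then $r_\bb/r_\ba$ takes values on both sides of $1$, and again $H$ is a group.

Case (C). One of $\Sigma$, $\Sigma'$ equals $\set\epsilon$. Then only finitely many pairs in $\Sigma_\phi$ satisfy (\ref{eq:range}), and the lemma follows.

It remains to treat Cases (A) and (B). Here $H$ is a closed subgroup of a Lie group, so its identity component $H^0$ is open in $H$. If $\chi(\ba,\bb)$ is close to the identity, then $f_\ba^{-1}gf_\bb$ is close to $g$, because the two maps have close linear parts and agree at a fixed point of $P'$ chosen in advance. By Lemma \ref{lem:wsc} (i) they are then equal. So there is an open neighbourhood $W$ of the identity in $H$ such that the stabilizer of $Dg$ contains $\chi(\Sigma_\phi)\cap W$. The stabilizer is closed, and hence it contains $W$. Thus it is an open subgroup of $H$, and it contains $H^0$.

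It follows that $Dg\cdot h$ depends only on the coset $H^0h$. The elements of $H$ with first coordinate in $[r_*^2,r_*^{-2}]$ form a compact set, which meets only finitely many of these cosets. Their number depends only on $\phi$, and we take it as $c(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
(i) $\Rightarrow$ (ii). Let $\cN(U)$ be finite. Every element of $\cE$ sufficiently close to the identity belongs to $\cN(U)$, so the weak separation condition holds. If $g\in\cZ$ and $gf_\bb=f_\ba$, then $f_\ba(U)\subseteq U\cap g(U)$. Hence $\cZ\subseteq\cN(U)$.

(ii) $\Rightarrow$ (i) follows from Lemma \ref{lem:wsc} (ii).

(ii) $\Rightarrow$ (iii). Take $\Pi=\set0\cup\set{g(0):g\in\cZ}$.

(iii) $\Rightarrow$ (ii). Suppose on the contrary that $\cZ$ is infinite. For each $g\in\cZ$ fix points $p(g),p'(g)\in\Pi$ with $g(p'(g))=p(g)$.

Consider a path $g_0,g_1,\ldots,g_n$. Let $(\bu_k,\bv_k)$ be the concatenation of its first $k$ labels, so that $g_k=f_{\bu_k}^{-1}g_0f_{\bv_k}$. Define the \emph{meeting points} of the path by
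\begin{equation}\label{eq:meeting}
z_k:=f_{\bu_k}(p(g_k))=g_0f_{\bv_k}(p'(g_k)),\qquad 0\le k\le n,
\end{equation}
and its \emph{rank} as the dimension of their affine hull. The meeting points of the subpath $g_k,\ldots,g_m$ are the images of $z_k,\ldots,z_m$ under $f_{\bu_k}^{-1}$.

By Lemma \ref{lem:paths} there is a least integer $e\in\set{0,\ldots,d}$ such that there are arbitrarily long simple paths of rank at most $e$. By minimality there is $l\ge0$ such that every simple path of length $l$ has rank at least $e$. (If $e=0$, take $l=0$.)

Take a simple path $g_0,\ldots,g_n$ of rank at most $e$ with $n\ge l$, and let $Z$ be the affine hull of its meeting points. By the choice of $l$, for every $0\le k\le n-l$ the points $z_k,\ldots,z_{k+l}$ already span $Z$. Put
\[
P_k:=f_{\bu_k}^{-1}(Z),\qquad P_k':=(g_0f_{\bv_k})^{-1}(Z),\qquad \phi_k:=g_k|_{P'_k}.
\]
Then $\phi_k:P_k'\to P_k$ is a partial similitude.

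We claim that $\phi_k$ belongs to a finite set $\mathcal T$ which does not depend on the path. For $k\le j\le k+l$ write $\bu_j=\bu_k\ba_j$ and $\bv_j=\bv_k\bb_j$. By (\ref{eq:meeting}), the points $f_{\bb_j}(p'(g_j))$ span $P_k'$, and $\phi_k$ sends them to the points $f_{\ba_j}(p(g_j))$. The words $\ba_j,\bb_j$ have length at most $l$, and $\Pi$ is finite. So there are only finitely many possibilities for these points, and they determine $\phi_k$. This proves the claim.

Now suppose that $k\le j\le n-l$ and $\phi_k=\phi_j=\phi$, where $\phi:P'\to P$. Write $\bu_j=\bu_k\ba$ and $\bv_j=\bv_k\bb$. Then
\[
P_j=f_\ba^{-1}(P_k),\qquad P_j'=f_\bb^{-1}(P_k'),\qquad g_j=f_\ba^{-1}g_kf_\bb,
\]
so $(\ba,\bb)\in\Sigma_\phi$. Apply Lemma \ref{lem:loops} to $g_k$, where $k$ is the first index with $\phi_k=\phi$. Since the vertices of the path are distinct, $\phi$ occurs for at most $c(\phi)$ indices. Therefore
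\[
n-l+1\le\sum_{\phi\in\mathcal T}c(\phi).
\]
This contradicts the fact that $n$ can be arbitrarily large.
\end{proof}

\section{Transcendental contraction ratios}\label{s:transcendental}

In this section we assume the hypothesis of Theorem \ref{th:2} and show that $\Phi$ is anchored. Write $n(\bi)=n_{i_1}+\cdots+n_{i_m}$ for $\bi=i_1\ldots i_m$, and $n^*=\max_in_i$.

Let $\K\subset\R$ be the field generated by the entries of the matrices $A_i$. The coordinates of the vectors $t_i$ span a finite-dimensional vector space over $\K(\tau)$. After clearing denominators, we can choose a basis $\omega_1,\ldots,\omega_q$ of this space such that each of these coordinates is a combination of the $\omega_j$ with coefficients in $\K[\tau]$. Put
\[
Y:=(\K\omega_1+\cdots+\K\omega_q)^d\subset\R^d.
\]
Then $A_iY\subseteq Y$ for all $i$, and there is an integer $\Delta\ge0$ such that
\[
t_i=\sum_{j=0}^{\Delta}\tau^jt_{i,j}\qquad\text{with }t_{i,j}\in Y.
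\]
Since $\tau$ is transcendental over $\K$, the sum $\bigoplus_{j\ge0}\tau^jY$ is direct. We say that the elements of $\tau^jY$ have \emph{degree} $j$. For $y$ in this direct sum, let $[y]_k$ be the sum of the components of $y$ of degree less than $k$.

The point $[f_\bw(0)]_k$ depends only on the map $f_\bw$. The next lemma shows that, seen from a prefix of degree about $k$, it can occupy only finitely many positions.

\begin{lemma}\label{lem:local}
There is a finite set $\Pi_0\subset\R^d$ with the following property. If $\bu$ is a prefix of a word $\bw$ and $|k-n(\bu)|\le n^*$, then
\[
[f_\bw(0)]_k\in f_\bu(\Pi_0).
\]
\end{lemma}

\begin{proof}
Let $\bw=w_1\ldots w_N$, and let $\bw|m$ be its prefix of length $m$. Then
\[
f_\bw(0)=\sum_{m=1}^N\sum_{j=0}^\Delta y_{m,j},\qquad y_{m,j}:=M_{\bw|(m-1)}\,\tau^jt_{w_m,j},
\]
and $y_{m,j}$ has degree $n(\bw|(m-1))+j$. The terms with $m\le|\bu|$ add up to $f_\bu(0)$. Hence $[f_\bw(0)]_k-f_\bu(0)$ is the sum of the terms with $m>|\bu|$ and degree less than $k$, minus the sum of the terms with $m\le|\bu|$ and degree at least $k$.

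All $n_i$ are at least $1$. So a term of the first kind has $m-|\bu|\le n^*$, and a term of the second kind has $|\bu|-m<\Delta+n^*$. In particular the number of terms is bounded. For each of them,
\[
M_\bu^{-1}y_{m,j}=M_\ba^{\pm1}\,\tau^jt_{w_m,j}
\]
for some word $\ba$ of length at most $\Delta+n^*$. Therefore
\[
f_\bu^{-1}\big([f_\bw(0)]_k\big)=M_\bu^{-1}\big([f_\bw(0)]_k-f_\bu(0)\big)
\]
is a signed sum of boundedly many vectors from a fixed finite set.
\end{proof}

Lemma \ref{lem:local} compares prefixes of nearly equal degree, while $\cZ$ is defined by prefixes of comparable size. These two ways of aligning words can be far apart, and the next proof reconciles them.

\begin{lemma}\label{lem:anchor}
$\Phi$ is anchored.
\end{lemma}

\begin{proof}
We may assume that $\Pi_0$ has at least two points. Let $\kappa$ be the quotient of the largest by the smallest distance between distinct points of $\Pi_0$, and put
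\[
\Pi:=\bigcup_{\ba:\ r_\ba\ge r_*/\kappa}f_\ba^{-1}(\Pi_0).
\]
This is a finite set containing $\Pi_0$.

Let $g=f_\bi^{-1}f_\bj\in\cZ$. Then $f_\bw=f_{\bw'}$ for some words $\bw$ and $\bw'$ beginning with $\bi$ and $\bj$ respectively. Taking determinants of the linear parts gives $\tau^{d(n(\bw)-n(\bw'))}\in\K$, so $n(\bw)=n(\bw')$. For $0\le k\le n(\bw)$, let $\bu_k$ and $\bv_k$ be the shortest prefixes of $\bw$ and $\bw'$ with $n(\bu_k)\ge k$ and $n(\bv_k)\ge k$. Put
\[
z_k:=[f_\bw(0)]_k=[f_{\bw'}(0)]_k.
\]
By Lemma \ref{lem:local},
\begin{equation}\label{eq:both}
z_k,\ z_{k+1}\in f_{\bu_k}(\Pi_0)\cap f_{\bv_k}(\Pi_0).
\end{equation}

We have $\bi=\bu_k$ and $\bj=\bv_m$, where $k=n(\bi)$ and $m=n(\bj)$. It suffices to show that $f_\bi(\Pi)\cap f_\bj(\Pi)\ne\emptyset$. This statement is symmetric in $\bi$ and $\bj$, so we may assume $k\le m$. If $z_k=z_m$, it follows from (\ref{eq:both}).

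Otherwise, let $j$ be the first index with $k\le j<m$ and $z_j\ne z_{j+1}$. By (\ref{eq:both}), the positive number $|z_j-z_{j+1}|$ equals $r_{\bu_j}$ times a distance in $\Pi_0$, and it also equals $r_{\bv_j}$ times a distance in $\Pi_0$. Hence
\[
r_{\bv_j}\le\kappa\,r_{\bu_j}\le\kappa\,r_\bi\le\kappa\,r_\bj/r_*.
\]
So $\bj=\bv_j\ba$ with $r_\ba\ge r_*/\kappa$. The point $z_k=z_j$ then lies both in $f_\bi(\Pi_0)$ and in
\[
f_{\bv_j}(\Pi_0)=f_\bj\big(f_\ba^{-1}(\Pi_0)\big)\subseteq f_\bj(\Pi).
\]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Combine Lemma \ref{lem:anchor} with the equivalence of (i) and (iii) in Theorem \ref{th:1}.
\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{th:2} alone does not make $\cZ$ finite. If $f_1(x)=\tau x/2$ and $f_2(x)=\tau x/3$, then these maps commute, and $\cZ$ contains infinitely many maps $f_1^{-m}f_2^n$. All of them fix the origin. Such families are what weak separation excludes in Lemma \ref{lem:loops}.
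\end{remark}

\section{Algebraic contraction ratios}\label{s:algebraic}

Under the hypothesis of Theorem \ref{th:3} we shall show directly that $\cZ$ is finite. The following lemma is due to Mercat \cite{Mer-13}, who states it in terms of automata; see also Frougny and Pelantov\'a \cite{FP-18}. The method goes back to Garsia \cite{Gar-62}. We include the short proof.

\begin{lemma}\label{lem:mercat}
Let $\gamma\in\C\setminus\set0$ be non-exceptional, and let $C\subset\C$ be finite. Then only finitely many numbers have the form
\[
y=\sum_{m=0}^{k-1}c_m\gamma^{m-k},\qquad\text{where } c_m\in C,\quad 0\le k\le N+1,\quad \sum_{m=0}^Nc_m\gamma^m=0.
\]
\end{lemma}

\begin{proof}
By taking coordinates in a suitable basis of the $\Q(\gamma)$-span of $C$, we may assume that $C\subset\Q[\gamma]$. We have two expressions for $y$:
\begin{equation}\label{eq:two}
y=\sum_{m=0}^{k-1}c_m\gamma^{m-k}=-\sum_{m=k}^Nc_m\gamma^{m-k}.
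\end{equation}

Suppose $\gamma$ is transcendental, and let $\Delta$ bound the degrees of the elements of $C$. By the second expression, $y$ contains no negative power of $\gamma$. By the first, $y$ is therefore determined by the coefficients $c_m$ with $k-\Delta\le m<k$. This leaves finitely many values.

Suppose $\gamma$ is algebraic, and let $|\cdot|_v$ be an absolute value of $\Q(\gamma)$. Use the first expression in (\ref{eq:two}) if $|\gamma|_v\ge1$, and the second otherwise. If $v$ is non-archimedean, we get $|y|_v\le\max_{c\in C}|c|_v$. So the numbers $y$ have a common denominator. If $v$ is archimedean, then $|\gamma|_v\ne1$ by assumption, and $|y|_v$ is bounded by a convergent geometric series. So all conjugates of $y$ are uniformly bounded. Only finitely many elements of $\Q(\gamma)$ have these two properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
By Theorem \ref{th:1} it suffices to prove that $\cZ$ is finite. Define $n(\bi)$ and $n^*$ as in Section \ref{s:transcendental}. Since $M$ normalizes $\cF$, we have $M_\bi=M^{n(\bi)}F_\bi$ with $F_\bi\in\cF$.

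Let $g=f_\bi^{-1}f_\bj\in\cZ$ with $f_{\bi\ba}=f_{\bj\bb}$, and put $k=n(\bi)$. Since $g\in\cE_0$, we have $|n(\bj)-k|\le n^*$. So $Dg=F_\bi^{-1}M^{n(\bj)-k}F_\bj$ lies in a fixed finite set.

It remains to consider $g(0)$. Put $X:=\set0\cup\set{Ft_i:F\in\cF,\ i\in\Omega}$. Distinct prefixes of a word have distinct values of $n(\cdot)$, so we can write
\[
f_{\bi\ba}(0)=\sum_{m\ge0}M^mx_m,\qquad f_{\bj\bb}(0)=\sum_{m\ge0}M^my_m,
\]
where $x_m,y_m\in X$ vanish for large $m$, and
\[
f_\bi(0)=\sum_{m<k}M^mx_m,\qquad f_\bj(0)=\sum_{m<n(\bj)}M^my_m.
\]
Therefore $F_\bi\,g(0)=M^{-k}(f_\bj(0)-f_\bi(0))$ differs from
\begin{equation}\label{eq:partial}
\sum_{m<k}M^{m-k}(y_m-x_m)
\end{equation}
by a signed sum of at most $n^*$ vectors $M^jx$ with $|j|\le n^*$ and $x\in X$. Moreover, $\sum_{m\ge0}M^m(y_m-x_m)=0$.

The matrix $M$ is diagonalizable over $\C$. Applying Lemma \ref{lem:mercat} to each coordinate in an eigenbasis, we see that (\ref{eq:partial}) takes finitely many values. Hence so does $g(0)$, and $\cZ$ is finite.
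\end{proof}

\section{Spectrum, Hausdorff measure and final remarks}\label{s:final}

We use the following known results about a self-similar set $E\subset\R$ with more than one point and with $s=\dim_HE$.

\begin{enumerate}[(a)]
\item If the IFS is of finite type and all its ratios equal $\rho$, then $\rho^{-s}$ is the spectral radius of a non-negative integer matrix (Ngai and Wang \cite{NW-01}).
\item Suppose $s<1$. If the weak separation condition holds, then $0<\mathcal H^s(E)<\infty$, and if it fails, then $\mathcal H^s(E)=0$ (Zerner \cite{Zer-96}, Farkas and Fraser \cite{FF-15}).
\item If the weak separation condition fails, then $E$ has Assouad dimension one (Fraser, Henderson, Olson and Robinson \cite{FHOR-15}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{th:4}]
The ratios of the elements of $\cE$ are integer powers of $\rho$. So an element close to the identity is given by two words $\bi,\bj$ of the same length $n$, and then
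\[
f_\bi^{-1}f_\bj(x)=x+\sum_{k=1}^n(j_k-i_k)\rho^{k-n}.
\]
Thus $l(\Phi)>0$ if and only if the weak separation condition holds. By Theorem \ref{th:3} this is equivalent to finite type. Now (i) follows from (a), and (ii) follows from (b) and (c).
\end{proof}

\begin{remark}\label{rem:convex}
The set $U$ cannot always be taken to be an interval, so Definition \ref{def:ft} is strictly weaker than the form of finite type used in \cite{Fen-16,DKY-19}. Examples of this kind are not new; K.~G.~Hare has given one. Here is a simple instance.

Choose a sequence $(c_k)$ in $\set{12,15}$ which is not eventually periodic, and put $\delta_n=\sum_{k\ge1}c_{n+k}16^{-k}$. The numbers $\delta_n$ are distinct and lie in $[4/5,1)$. Let $\rho=1/16$ and $\Omega=\set{0,3,7,7+\delta_0,15}$. The convex hull of $E$ is $[0,1]$.

The translations in $\cE$ are obtained from $0$ by iterating the maps $\delta\mapsto16\delta-c$ with $c\in\Omega-\Omega$, and an orbit that leaves $[-1,1]$ never returns. The only elements of $\Omega-\Omega$ in $[-1,1]$ are $0$ and $\pm\delta_0$. The only ones larger than $8$ are $12$ and $15$, so the only image of $\delta_n$ in $[-1,1]$ is $\delta_{n+1}$. Hence the translations in $[-1,1]$ are exactly $0$ and the numbers $\pm\delta_n$.

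It follows that $l(\Phi)\ge4/5$, and $\Phi$ is of finite type by Theorem \ref{th:4}. However, every invariant open interval $U$ contains $(0,1)$, and so $\cN(U)$ is infinite for every such $U$.
\end{remark}

We close with some questions. Mercat \cite{Mer-13} showed that the conclusion of Lemma \ref{lem:mercat} fails for suitable digit sets when $\gamma$ is exceptional. So in that case weak separation would have to enter the arithmetic part of the argument.

\begin{question}
Does weak separation imply finite type for homogeneous systems on the line whose ratio is the reciprocal of a Salem number? By \cite{Fen-16} the answer is yes when the attractor is an interval.
\end{question}

\begin{question}
Suppose that the ratios of $\Phi$ are reciprocals of integers, not all powers of a single integer. If $\Phi$ satisfies the weak separation condition, must it be anchored? By Theorem \ref{th:1} this is all that is missing in this case.
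\end{question}

\begin{thebibliography}{99}

\bibitem{AK-13} S.~Akiyama and V.~Komornik. Discrete spectra and Pisot numbers. \emph{J. Number Theory} 133 (2013), 375--390.

\bibitem{BG-92} C.~Bandt and S.~Graf. Self-similar sets 7. A characterization of self-similar fractals with positive Hausdorff measure. \emph{Proc. Amer. Math. Soc.} 114 (1992), 995--1001.

\bibitem{DKY-19} K.~Dajani, D.~Kong and Y.~Yao. On the structure of $\lambda$-Cantor set with overlaps. \emph{Adv. in Appl. Math.} 108 (2019), 97--125.

\bibitem{DLN-13} Q.-R.~Deng, K.-S.~Lau and S.-M.~Ngai. Separation conditions for iterated function systems with overlaps. \emph{Contemp. Math.} 600 (2013), 1--20.

\bibitem{FF-15} \'A.~Farkas and J.~M.~Fraser. On the equality of Hausdorff measure and Hausdorff content. \emph{J. Fractal Geom.} 2 (2015), 403--429.

\bibitem{Fen-16} D.-J.~Feng. On the topology of polynomials with bounded integer coefficients. \emph{J. Eur. Math. Soc.} 18 (2016), 181--193.

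\bibitem{FL-09} D.-J.~Feng and K.-S.~Lau. Multifractal formalism for self-similar measures with weak separation condition. \emph{J. Math. Pures Appl.} 92 (2009), 407--428.

\bibitem{FHOR-15} J.~M.~Fraser, A.~M.~Henderson, E.~J.~Olson and J.~C.~Robinson. On the Assouad dimension of self-similar sets with overlaps. \emph{Adv. Math.} 273 (2015), 188--214.

\bibitem{FP-18} C.~Frougny and E.~Pelantov\'a. Two applications of the spectrum of numbers. \emph{Acta Math. Hungar.} 156 (2018), 391--407.

\bibitem{Gar-62} A.~M.~Garsia. Arithmetic properties of Bernoulli convolutions. \emph{Trans. Amer. Math. Soc.} 102 (1962), 409--432.

\bibitem{HHR-21} K.~E.~Hare, K.~G.~Hare and A.~Rutar. When the weak separation condition implies the generalized finite type condition. \emph{Proc. Amer. Math. Soc.} 149 (2021), 1555--1568.

\bibitem{Hut-81} J.~E.~Hutchinson. Fractals and self-similarity. \emph{Indiana Univ. Math. J.} 30 (1981), 713--747.

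\bibitem{JY-05} N.~Jin and S.~S.~T.~Yau. General finite type IFS and $M$-matrix. \emph{Comm. Anal. Geom.} 13 (2005), 821--843.

\bibitem{LN-99} K.-S.~Lau and S.-M.~Ngai. Multifractal measures and a weak separation condition. \emph{Adv. Math.} 141 (1999), 45--96.

\bibitem{LN-07} K.-S.~Lau and S.-M.~Ngai. A generalized finite type condition for iterated function systems. \emph{Adv. Math.} 208 (2007), 647--671.

\bibitem{Mer-13} P.~Mercat. Semi-groupes fortement automatiques. \emph{Bull. Soc. Math. France} 141 (2013), 423--479.

\bibitem{NW-01} S.-M.~Ngai and Y.~Wang. Hausdorff dimension of self-similar sets with overlaps. \emph{J. London Math. Soc.} 63 (2001), 655--672.

\bibitem{Ngu-02} N.~Nguyen. Iterated function systems of finite type and the weak separation property. \emph{Proc. Amer. Math. Soc.} 130 (2002), 483--487.

\bibitem{Sch-94} A.~Schief. Separation properties for self-similar sets. \emph{Proc. Amer. Math. Soc.} 122 (1994), 111--115.

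\bibitem{Zer-96} M.~P.~W.~Zerner. Weak separation properties for self-similar sets. \emph{Proc. Amer. Math. Soc.} 124 (1996), 3529--3539.

\end{thebibliography}

\end{document}
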